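\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}
\setlist{topsep=2pt,itemsep=1pt,parsep=1pt}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cB{\mathcal B}
\def\cF{\mathcal F}

\begin{document}
\sloppy
\title{A kneading word for structurally stable diffeomorphisms on surfaces: topological classification in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grines, Pochinka and van Strien classified orientation preserving Morse-Smale diffeomorphisms of orientable closed surfaces by schemes, which are compared up to homeomorphism. We classify all $C^1$ structurally stable diffeomorphisms of all closed surfaces by finite words, which are compared letter by letter. No assumption is made on orientations or on the basic sets. The conjugacy class is determined by a finite diagram formed by arcs of the invariant manifolds, and the word is computed from any such diagram in polynomial time. Hence topological conjugacy is decidable in polynomial time, uniformly in the surface.
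\end{abstract}

{\bf Key words}: structural stability, Morse-Smale diffeomorphism, topological classification, trellis, canonical form

\tableofcontents

\section{Informal statement of the results}

Kneading theory classifies Morse-Smale maps of the interval by the order of finitely many points on some distinguished orbits. The data can be written down, and to compare two maps one compares what has been written.

Grines, Pochinka and van Strien \cite{GPS} proposed a counterpart in dimension two. Their main theorem says that two orientation preserving Morse-Smale diffeomorphisms of orientable closed surfaces are topologically conjugate if and only if their \emph{schemes} are equivalent. A scheme is a union of tori with some distinguished subsets, and an equivalence is a homeomorphism respecting these subsets. As they point out, it can be hard to tell whether two given maps are conjugate, much as it can be hard to tell whether two knots are the same.

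The \emph{aim} of this paper is to remove both the restrictions on the diffeomorphism and this difficulty. \emph{Informally speaking}, we prove the following.

\medskip\noindent
{\bf Theorem A (Classification by a finite diagram)} \emph{Let $f$ be a structurally stable diffeomorphism of a closed surface. Sufficiently long arcs of finitely many of its stable and unstable manifolds form a cell decomposition of the surface. The combinatorics of these arcs and of their images under $f$, called a {\bf diagram} of $f$, determines $f$ up to topological conjugacy.}

\medskip\noindent
{\bf Theorem B (Kneading word)} \emph{One can assign to $f$ a finite {\bf word} $\kappa(f)$ so that $f$ and $f'$ are topologically conjugate if and only if $\kappa(f)=\kappa(f')$. From any diagram of $f$ of size $N$, the word $\kappa(f)$ is computed in time {\bf polynomial} in $N$.}

\medskip
The formal statements are Theorems~\ref{t.exist}, \ref{t.cla} and \ref{t.word} in Section~\ref{s.state}. The surface may be non-orientable and $f$ may reverse orientation. Heteroclinic chains of any length, horseshoes, and one-dimensional attractors and repellers are all allowed. The polynomial does not depend on the genus or on the periods. To our knowledge, Theorem~B is new already for the diffeomorphisms considered in \cite{GPS}.

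Our results concern classification. We do not treat the realisation problem, that is, we do not characterise the diagrams or words which occur. The input of the algorithm is assumed to be a diagram of a structurally stable diffeomorphism.

\section{History of the problem}

\paragraph{Morse-Smale diffeomorphisms.}
Gradient-like diffeomorphisms of surfaces are classified by graphs with an automorphism; see \cite[Section 2]{GPS} for an account of this work. Grines, Malyshev, Pochinka and Zinina \cite{GMPZ} showed that these graphs can be compared in polynomial time. Morozov and Pochinka obtained an efficiently comparable invariant when the heteroclinic intersections are orientable \cite{MP1}, and a classification with realisation when there are finitely many heteroclinic orbits \cite{MP2}. Complete invariants on orientable surfaces which allow infinitely many heteroclinic orbits were proposed by Vlasenko \cite{Vl} and in \cite{GPS}.

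\paragraph{Structurally stable diffeomorphisms.}
Bonatti and Langevin \cite{BoLa} proved that the geometric type of a Markov partition of a saturated hyperbolic set of saddle type determines the dynamics on an invariant neighbourhood of that set. B\'eguin characterised the realisable types \cite{Be1} and gave a finite algorithm deciding whether two types describe the same basic set \cite{Be2}. Cruz Diaz \cite{Cr} adapted this approach to pseudo-Anosov maps. From \cite{Be2,Cr} we take the idea of starting a canonical construction at a first intersection point of two separatrices. Here the construction has to cover the whole surface. Moreover, the resulting objects may have exponentially many cells, and there may be exponentially many of them, so they cannot be listed.

\paragraph{Trellises and algorithmic tools.}
Finite pieces of invariant manifolds were studied under the name of trellises by Easton \cite{Ea} and Collins \cite{Co}. Our Lemma~\ref{l.chord}(a) is a version of Collins's uniqueness of minimal extensions. Boundary periodic points go back to Newhouse and Palis \cite{NP}, and the use of invariant foliations to build conjugacies to Palis \cite{Pa} and de Melo \cite{dM}. We handle long curves with the orbit counting algorithm of Agol, Hass and Thurston \cite{AHT}, and symmetries with the group theoretic method of Luks \cite{Lu} and Babai and Luks \cite{BaLu}.

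\section{The diagram and the kneading word}\label{s.state}

\subsection{Distinguished separatrices}

Let $M$ be a closed connected surface and let $f\colon M\to M$ be a $C^1$ structurally stable diffeomorphism. Equivalently \cite{Ro,Ma}, $f$ satisfies Axiom~A and the strong transversality condition. Let $\Omega^0$ and $\Omega^2$ be the sets of periodic sinks and sources, and let $\cB^+$ and $\cB^-$ be the unions of their respective basins. Put
$$L^s=M\setminus(\cB^+\cup\Omega^2),\qquad L^u=M\setminus(\cB^-\cup\Omega^0),\qquad K=L^s\cap L^u.$$
Thus $L^s$ and $L^u$ are the unions of the one-dimensional stable and unstable manifolds, which we call \emph{leaves}. A \emph{stable} or \emph{unstable arc} is an arc in such a leaf.

If $K=\emptyset$, then $f$ is a source-sink diffeomorphism of the sphere, conjugate to $z\mapsto z/2$ or to $z\mapsto\bar z/2$. We reserve two special words for these classes and assume from now on that $K\ne\emptyset$.

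A \emph{separatrix} of a periodic point $p\in K$ is a component of $W^s(p)\setminus\{p\}$ or of $W^u(p)\setminus\{p\}$. We order its points starting from $p$. Let $P$ be the set of periodic points $p\in K$ having a separatrix disjoint from the basic set of $p$. If $M$ is a single basic set (the Anosov case), let $P$ instead be the set of periodic points of least period. The set $P$ is finite and invariant, see Lemma~\ref{l.bound}. For a Morse-Smale diffeomorphism it is the set of all saddles.

From now on, separatrices are those of points of $P$. A separatrix is \emph{free} if it does not meet $K$. A free unstable separatrix lies in $\cB^+$ and ends at a sink; a free stable one ends at a source. We write $H=W^s(P)\cap W^u(P)$.

\subsection{Tight trellises: statement of Theorem~\ref{t.exist}}

\begin{defi}[Trellis]
A \emph{trellis} is a set $X=S\cup U$ of the following form. The set $S$ consists of the closures of all free stable separatrices and of finitely many non-degenerate compact arcs of $W^s(P)$. It contains a neighbourhood of $P$ in $W^s(P)$, and $fS\subset S$. The set $U$ has the same properties with respect to $f^{-1}$. The trellis is \emph{rooted} if $S$ and $U$ are unions of initial segments of separatrices, together with their endpoints.
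\end{defi}

We regard $X$ as a graph whose vertices are the \emph{crossings} (the points of $S\cap U$), the sinks and the sources. Its \emph{faces} are the components of $M\setminus X$. An \emph{end} of $S$ is a boundary point of $S$ in its leaf, and similarly for $U$.

\begin{defi}[Tight trellis]
A trellis is \emph{tight} if
\begin{enumerate}
\item[(T1)] every end of $S$ is interior to an arc of $U$, and every end of $U$ is interior to an arc of $S$;
\item[(T2)] every face is an open disc;
\item[(T3)] a stable arc and an unstable arc contained in one face meet at most once.
\end{enumerate}
\end{defi}

\begin{theo}\label{t.exist}
Every structurally stable diffeomorphism of $M$ with $K\ne\emptyset$ has a tight trellis.
\end{theo}

\subsection{Diagrams determine the dynamics: statement of Theorem~\ref{t.cla}}

If $X$ is tight, then $Y=S\cup fU$ is a cell decomposition of $M$ which subdivides both $X$ and $fX$.

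\begin{defi}[Diagram]
The \emph{diagram} of $(f,X)$ is the combinatorial type of the cell decomposition $Y$, together with the colour (stable or unstable) of each edge, the subsets $P$, $X$, $fX$, and the isomorphism of cell decompositions $X\to fX$ induced by $f$.
\end{defi}

As usual, a cell decomposition is recorded by its flags (an edge with a chosen end and a chosen side) and three involutions on them. The \emph{size} $N$ of the diagram is the number of flags of $Y$.

\begin{theo}\label{t.cla}
Let $X$ and $X'$ be tight trellises of structurally stable diffeomorphisms $f\colon M\to M$ and $f'\colon M'\to M'$. If their diagrams are isomorphic, then $f$ and $f'$ are topologically conjugate.
\end{theo}

\begin{example}
If $f$ is gradient-like, every separatrix is free and there is only one trellis. The diagram is then the classical embedded graph of separatrices with its automorphism.
\end{example}

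\begin{example}
Condition (T3) holds if every face which meets $K$ is a rectangle crossed vertically by $L^s$ and horizontally by $L^u$, as in a Markov partition. The trellis need not be rooted, so the sides of these rectangles need not be prolonged as far as $P$.
\end{example}

\subsection{The kneading word: statement of Theorem~\ref{t.word}}

\begin{theo}\label{t.word}
To every structurally stable diffeomorphism $f$ of a closed connected surface one can assign a finite binary word $\kappa(f)$ such that
\begin{enumerate}
\item[1)] $f$ and $f'$ are topologically conjugate if and only if $\kappa(f)=\kappa(f')$;
\item[2)] a deterministic algorithm computes $\kappa(f)$ from any diagram of $f$ of size $N$ in time $O(N^c)$, where $c$ is an absolute constant.
\end{enumerate}
\end{theo}

The word is a compressed record of a canonically chosen diagram. It is defined in Subsection~\ref{ss.word}.

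\begin{coro}
Given diagrams of two structurally stable diffeomorphisms of closed surfaces, one can decide in polynomial time whether they are topologically conjugate.
\end{coro}

\section{Proof of Theorem~\ref{t.exist}: existence of tight trellises}

All the notions above are preserved by topological conjugacy, so by structural stability we may assume that $f$ is $C^\infty$. The first two lemmas are essentially known, compare \cite{NP,dM,BoLa}. We prove them in the generality we need.

At each point of $K$, the vectors with bounded forward orbit and those with bounded backward orbit form two transverse lines. A compact invariant set with this property is hyperbolic \cite{SS}. We use an adapted metric. Let $\Delta^+$ and $\Delta^-$ be unions of small closed discs about the sinks and the sources, mapped into their interiors by $f$ and $f^{-1}$ respectively. The sets
$$O_k=M\setminus(f^{-k}\Delta^+\cup f^k\Delta^-)$$
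form a basis of neighbourhoods of $K$, and every orbit visits $O_k$ during an interval of times. In particular, $K$ is locally maximal and has a local product structure. Every invariant neighbourhood of $K$ contains $L^s\cup L^u$.

The orbit space $\hat\cB=(\cB^+\setminus\Omega^0)/f$ is a closed surface, possibly empty or disconnected. The projection $\hat L$ of $L^u\cap\cB^+$ is a compact lamination in it. The iterates of a compact subset of $\cB^+\cap\cB^-$ accumulate only on sinks and sources. Consequently,
\begin{equation}\label{e.near}
\text{if $w_k\in\cB^+$ tend to a point of $L^s$, their projections accumulate only on $\hat L$.}
\end{equation}

\begin{lemm}\label{l.fol}
Some invariant open neighbourhood of $K$ carries two transverse invariant foliations $\cF^s,\cF^u$ whose leaves include those of $L^s$ and $L^u$ respectively.
\end{lemm}

\begin{demo}
Choose a smooth line field near $\hat L$ which is transverse to $\hat L$, lift it to $\cB^+$, and add the tangent lines of $L^s$. By \eqref{e.near} we obtain an invariant line field on a neighbourhood of $K$.

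This field is continuous at points of $L^s$. Indeed, the orbit of a nearby point of $\cB^+$ spends a long time near $K$. When it leaves, its line is uniformly transverse to the unstable direction, so the inclination lemma applies. A short integral curve through a point of $L^s$ near $K$ is contracted by all forward iterates, so it lies in a stable manifold. Hence the field is uniquely integrable and defines $\cF^s$.

Construct $\cF^u$ in the same way, and restrict to the open invariant set where the two foliations are transverse.
\end{demo}

A \emph{box} is a chart $(x,y)\in(-1,1)^2$, centred at a point of $K$, in which $\cF^s$ is vertical and $\cF^u$ is horizontal. In a box, $L^s=A\times(-1,1)$ and $L^u=(-1,1)\times B$ for some closed sets $A,B$. Their complementary intervals are called \emph{gaps}. An \emph{arch} is a compact stable or unstable arc which meets $K$ exactly in its two endpoints.

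\begin{lemm}\label{l.bound}
The following statements hold, as do their analogues for $f^{-1}$.
\begin{enumerate}
\item[(a)] The set $P$ is finite, and $W^s(P)$ is dense in $L^s$. Hence $H$ is dense in $K$.
\item[(b)] Let $z\in K$ be an endpoint of an open unstable arc disjoint from $K$. Then $z\in W^s(p)$ for some $p\in P$, and the unstable separatrix of $p$ on the side of this arc is free.
\item[(c)] A component of an unstable leaf minus $K$ is either a free separatrix or the interior of an arch.
\item[(d)] Every sink is the endpoint of a free separatrix.
\end{enumerate}
\end{lemm}

\begin{demo}
Let $\Lambda$ be $K$ or a basic set in $K$, and fix a small $\delta>0$. Let $\Gamma$ be the set of pairs $(z,v)$, where $z\in\Lambda$ and $v$ is an unstable direction at $z$, such that the open unstable arc of length $\delta$ leaving $z$ in the direction $v$ misses $\Lambda$. This set is forward invariant. By the local product structure it is closed, and two nearby elements of it lie on the same local stable manifold. So $\Gamma$ lies over finitely many local stable manifolds.

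The corresponding leaves with a chosen side are therefore permuted by $f$. Each contains a periodic point $p$. Since $\Gamma$ is closed, the unstable separatrix of $p$ on the chosen side misses $\Lambda$. An endpoint in $\Lambda$ of any open unstable arc missing $\Lambda$ has a forward iterate in $\Gamma$. For $\Lambda=K$ this proves (b).

Applied to the basic sets, and to both $f$ and $f^{-1}$, the argument shows that $P$ is finite. It also shows that a basic set disjoint from $P$ would be open, hence equal to $M$, which the definition of $P$ excludes. The stable manifold of a periodic orbit is dense in that of its basic set, so (a) follows.

If a whole half-leaf issuing from $z\in K$ misses $K$, then all backward iterates of $z$ lie under $\Gamma$. They thus stay in a compact part of $W^s(P)$, which forces $z\in P$. This proves (c).

The frontier of the basin of a sink is not contained in $\Omega^2$, since $K\neq\emptyset$. So it meets $L^s$ and, by invariance, $K$. The basin therefore contains the strip over a gap in some box, and (d) follows from (b).
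\end{demo}

For a trellis $X$ put $X_n=f^{-n}S\cup f^nU$. By a \emph{cell} we mean a vertex, an open edge or a face.

\begin{lemm}\label{l.small}
The largest diameter of a cell of $X_n$ which meets $K$ tends to $0$ as $n\to\infty$.
\end{lemm}

\begin{demo}
Cover $K$ by the middle halves of finitely many boxes, and let $\varepsilon>0$. In a box, the coordinates of the verticals lying in $W^s(P)$ form a dense subset of $A$ which contains all endpoints of gaps. By compactness there is a finite set $A_1$ of such coordinates with the following property: every point of $A\cap[-\frac12,\frac12]$ belongs to $A_1$ or lies between two points of $A_1$ less than $\varepsilon$ apart. Choose $B_1\subset B$ likewise.

For large $n$, the graph $X_n$ contains the verticals over $A_1$ and the horizontals over $B_1$ within $[-\frac34,\frac34]^2$. The cell of a point of $K$ in the middle half then lies in a square of side $\varepsilon$.
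\end{demo}

Homology is always taken with coefficients in $\Z/2$. Every component of a rooted trellis $G$ meets $P$, and $H_1(M,G)\cong H^1(M\setminus G)$ by duality. Hence
\begin{equation}\label{e.hom}
\text{$G$ satisfies (T2) if and only if $H_1(G,P)\to H_1(M,P)$ is onto.}
\end{equation}

\noindent{\bf Proof of Theorem~\ref{t.exist}:}
Every non-free separatrix meets $H$, by Lemma~\ref{l.bound}(a). So there is a rooted trellis $X$ with all its ends in $H$. For large $n$, the trellis $X_n$ satisfies (T1), because the ends of $f^{-n}S$ converge to $P$ along $W^u(P)$, and symmetrically. It satisfies (T3), because by Lemma~\ref{l.small} a face meeting $K$ lies in a box. By \eqref{e.hom}, it remains to show that every path with endpoints in $P$ is homotopic into some $X_n$.

We may assume that the path avoids the sources. After applying an iterate of $f$, we may also assume that its intersection with $L^s$ is covered by boxes. Cut it at finitely many points of $L^s$ so that each piece either lies in a box or has its interior in the basin of one sink. The endpoints of pieces of the second kind lie on $W^s(P)$ by Lemma~\ref{l.bound}(b). The other cut points can be pushed slightly onto $W^s(P)$.

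A piece in a box is now homotopic to a path along two verticals of $W^s(P)$ and a horizontal of $W^u(P)$. For a piece in a basin, slide its endpoints along $W^s(P)$ to $P$, keeping its interior in the basin. Since the basin is a disc, the result is homotopic to a path along two free separatrices through the sink. \hfill$\diamond$

\section{Proof of Theorem~\ref{t.cla}: constructing the conjugacy}

Let $X$ be tight. The components of $f^nU\setminus X$ and of $f^{-n}S\setminus X$, for $n\ge0$, are called unstable and stable \emph{chords}. The boundary circle of a face is divided into maximal runs of edges of one colour, which we call \emph{walls}. By (T1), the ends of $f^nU$ lie on $S$, and an unstable chord joins interior points of stable walls of its face. Symmetrically, a stable chord joins interior points of unstable walls. The \emph{type} of a chord is the pair of walls which it joins. A face bounded by one stable and one unstable edge is called \emph{two-sided}.

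\begin{lemm}\label{l.chord}
Let $X$ be tight.
\begin{enumerate}
\item[(a)] For $i,j\ge0$ the trellis $f^{-i}S\cup f^jU$ is tight. Its combinatorial type is determined by the two subdivisions $f^{-i}S\cup U$ and $S\cup f^jU$ of $X$. Whether two chords cross depends only on their types.
\item[(b)] A two-sided face of a trellis containing $X$ has its stable edge in $S$ or its unstable edge in $U$.
\end{enumerate}
\end{lemm}

\begin{demo}
(a) Condition (T1) follows from $fS\subset S$ and $U\subset fU$. Conditions (T2) and (T3) survive subdivision by chords. Chords of one colour are disjoint. By (T3), two chords of different colours cross once if their endpoints alternate around the face, and do not cross otherwise. A chord meets the chords crossing it in the order in which their endpoints appear on either side of it. These rules determine the subdivision of each face.

(b) Suppose neither edge lies in $X$. A vertex of the face belonging to $S$ would be an end of $S$, hence interior to $U$, and then the unstable edge would lie in $U$. The case of a vertex in $U$ is symmetric. So both closed edges lie in one face of $X$, contradicting (T3).
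\end{demo}

\noindent{\bf Proof of Theorem~\ref{t.cla}:} Objects associated with $f'$ carry a prime.

\medskip\noindent
{\bf Step 1: longer trellises.}
Let $Y_n=S\cup f^nU$. The isomorphism of diagrams gives isomorphisms $\psi_0\colon Y_0\to Y_0'$ and $\psi_1\colon Y_1\to Y'_1$ such that $\psi_1$ extends both $\psi_0$ and $f'\psi_0f^{-1}$.

Suppose that $\psi_n\colon Y_n\to Y_n'$ extends $\psi_{n-1}$ and $f'\psi_{n-1}f^{-1}$. Then $\psi_n$ and $f'^{-1}\psi_nf$ both extend $\psi_{n-1}$. By Lemma~\ref{l.chord}(a), applied to the tight trellis $Y_{n-1}$, they have a common extension $\xi$ to $f^{-1}S\cup f^nU$. The isomorphism $\psi_{n+1}=f'\xi f^{-1}$ extends $\psi_n$ and $f'\psi_nf^{-1}$, which completes the induction.

The isomorphisms $\varphi_n=f'^{-n}\psi_{2n}f^n\colon X_n\to X'_n$ thus extend one another and commute with the dynamics. Let $h_n\colon M\to M'$ be a homeomorphism realising $\varphi_n$.

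\medskip\noindent
{\bf Step 2: the set $K$.}
By Lemma~\ref{l.bound}(a), a cell of $X_n$ meets $K$ if and only if it contains a crossing of some $X_m$. So $\varphi_n$ preserves this property. For $m\ge n$, the maps $h_m$ and $h_n$ send a cell of $X_n$ onto the same cell. By Lemma~\ref{l.small}, the maps $h_n|_K$ converge uniformly to a map $h\colon K\to K'$. The same holds for the inverses. On the dense set $H$ the map $h$ is a conjugacy onto $H'$. Therefore $h$ is a homeomorphism conjugating $f|_K$ to $f'|_{K'}$.

A conjugacy preserves local stable and unstable sets. Hence, in small boxes,
\begin{equation}\label{e.prod}
h(x,y)=(\alpha(x),\beta(y))
\end{equation}
on $A\times B$. The maps $\alpha$ and $\beta$ are strictly monotone, because $h$ preserves the order of the points of $H$ along leaves.

\medskip\noindent
{\bf Step 3: the sets $L^u$ and $L^s$.}
An unstable arch has a backward iterate in a small box. So by \eqref{e.prod} the images of its endpoints are the endpoints of an arch. An endpoint $z$ lies on some $W^s(p)$, on the side of a free separatrix $\gamma$. The image arch leaves $h(z)$ on the side of the corresponding separatrix $\gamma'$. For $z\in H$ this holds because the $h_n$ are homeomorphisms, and for other $z$ it follows from \eqref{e.prod} and density.

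On the free unstable separatrices let $h$ be any conjugacy which matches them as $\varphi_0$ does. This defines $\alpha$, in the box at $p$, on the side of $\gamma$. We require that
\begin{equation}\label{e.end}
\text{\eqref{e.prod} holds near $p$ for all $y\in B$ and all $x$ on the side of $\gamma$.}
\end{equation}
This requirement is compatible with the dynamics, because the foliations are invariant.

An arch depends continuously on its endpoint in $W^s(p)$, as one sees in a foliation chart along it. So the unstable arches form a bundle of intervals. Its boundary is the disjoint union, over the free separatrices $\gamma$, of the sets $K\cap W^s(p)\setminus\{p\}$. The map $f$ acts freely and properly on this bundle, with compact quotient. Condition \eqref{e.end} prescribes a fibrewise homeomorphism of the quotient bundles near their boundaries. Increasing homeomorphisms of an interval with given germs at the endpoints form a convex set, so a partition of unity extends it to the whole quotient. Its lift defines an equivariant bijection $h\colon L^u\to L'^u$. Since forward iteration expands the horizontals at $p$, this lift satisfies \eqref{e.end}.

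To check continuity, let $(x_k,y_k)\to(x,y)$ in $L^u$ within a box, with $x_k\notin A$. If the gaps containing the $x_k$ shrink, we use the continuity of $h|_K$ and monotonicity along leaves. If the $x_k$ stay in one gap, then $(x,y)$ lies on an arch or on the closure of a free separatrix. We then use the continuity of the bundle map or \eqref{e.end}, respectively. By equivariance $h$ is continuous on $L^u$, and so is its inverse. We extend $h$ to $L^s$ in the same way.

\medskip\noindent
{\bf Step 4: a neighbourhood of $K$.}
Let $V=\cB^+\cap\cB^-$. In a box, the components of $V$ are products of two gaps. A \emph{corner} is a quadrant at a point of $K$ which is locally contained in $V$.

A \emph{tile} is a component of $V$ which is a rectangle bounded by four arches, with product coordinates for $\cF^s,\cF^u$ on its closure, such that the image of its boundary bounds a rectangle of the same kind for $f'$. Every unstable arch has a neighbourhood in the bundle in which any two consecutive arches bound a tile. By compactness, all but finitely many orbits of corners are corners of tiles. We call the other corners \emph{exceptional}.

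No tile is periodic. Choose one tile in each orbit, with product coordinates in $[0,1]^2$ on it and on its counterpart. Let $a_0,a_1,b_0,b_1$ be the restrictions of $h$ to the bottom, top, left and right sides. Define $h(x,y)=(x',y')$ by
$$x'=(1-y)a_0(x)+ya_1(x),\qquad y'=(1-x')b_0(y)+x'b_1(y).$$
This is a homeomorphism with the required boundary values, and we extend it equivariantly. On every tile, $x'$ lies between $a_0(x)$ and $a_1(x)$, and $y'$ lies between $b_0(y)$ and $b_1(y)$, since this property does not depend on the choice of product coordinates.

This property implies that $h$ is continuous on the union of $L^s$, $L^u$ and the tiles. Indeed, let points $(x_k,y_k)$ of tiles converge in a box and lie in pairwise distinct products of gaps. Passing to a subsequence and using symmetry, we may assume that the gaps $(y_k^-,y_k^+)$ containing $y_k$ shrink. The coordinates of $h(x_k,y_k)$ then lie between those of $h(x_k,y_k^-)$ and $h(x_k,y_k^+)$. By Step~3, both of these points converge to the image of the limit.

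Now take $z\in K$ and a small box centred at $z$. Let $\alpha,\beta$ be the restrictions of $h$ to its two axes. On the products of gaps which do not belong to tiles, define $h$ by \eqref{e.prod}. Each such product has an exceptional corner in the box. Exceptional corners lie on finitely many orbits in $H$, so there are two cases.
\begin{itemize}
\item If $z\notin P$, the corner is at $z$, and near $z$ the product is bounded by the axes.
\item If $z\in P$, the corner lies on an axis, and one of the two gaps belongs to a free separatrix of $z$. So \eqref{e.end}, or its stable analogue, applies.
\end{itemize}
In both cases \eqref{e.prod} agrees with the earlier definition of $h$ at all points of $L^s\cup L^u$ in the closure of the union of these products. We obtain the germ at $z$ of a continuous map. It is the germ of a homeomorphism, since the same arguments apply to its inverse.

These germs are equivariant. By \eqref{e.end}, the map defined near $z$ represents the germs at all nearby points of $K$. As $K$ is compact, the germs define a homeomorphism between neighbourhoods of $K$ and $K'$ which commutes with the dynamics. Orbits visit $O_k$ and $O'_k$ during intervals of times. So this map and its inverse, restricted to small enough sets of this form, extend equivariantly. We obtain a conjugacy $h$ between invariant neighbourhoods of $K$ and $K'$, with $h(L^s)=L'^s$ and $h(L^u)=L'^u$.

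\medskip\noindent
{\bf Step 5: the basins of the sinks.}
By Lemma~\ref{l.bound}(d), the free separatrices cut $\cB^+\setminus\Omega^0$ into finitely many \emph{sectors}, each a strip $\R\times[0,1]$. The isomorphism $\varphi_0$ matches the sectors of $f$ and $f'$ equivariantly, and near the free separatrices $h$ respects this matching.

The quotient $\Pi$ of a sector by its stabiliser is an annulus or a M\"obius band. By Lemma~\ref{l.bound}(b,c), every leaf of $\hat L$ in $\Pi$ accumulates on $\partial\Pi$. So $\hat L\cap\Pi$ has a neighbourhood $\Sigma$, over which $h$ is defined, which is a compact subsurface all of whose components meet $\partial\Pi$. Its image $\Sigma'\subset\Pi'$ has the same property.

A boundary circle of $\Sigma$ is inessential if and only if it lifts to a circle in the sector, and $h$ preserves this property. An inessential boundary circle bounds a disc complementary to $\Sigma$, because all components of $\Sigma$ meet $\partial\Pi$. The same is true for $\Sigma'$. Extend $h$ equivariantly over the lifts of these discs.

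After this, either $\Pi$ and $\Pi'$ are both filled, or in both exactly a collar of the boundary is filled. In the second case, what remains of each sector is a strip on which the stabiliser acts by translations or glide reflections. We identify the two strips equivariantly, matching their boundary lines as $h$ does, and interpolate linearly between the two boundary maps.

We have constructed a conjugacy $\cB^+\setminus\Omega^0\to\cB'^+\setminus\Omega'^0$ which agrees with the map of Step~4 over a neighbourhood of $\hat L$. By \eqref{e.near}, it agrees with that map near $L^s$. Together with $h|_{L^s}$ it gives a conjugacy between the complements of the sinks and sources. This extends over the finitely many punctures. \hfill$\diamond$

\section{Proof of Theorem~\ref{t.word}: computing the kneading word}

Fix a tight trellis $X=S\cup U$ whose diagram has size $N$. Let $S^0\cup U^0$ be its largest rooted subtrellis, and put $W_n=f^{-n}S^0\cup f^nU^0$. The map $f$ sends maximal arcs of $S$ into maximal arcs, and eventually into $S^0$. There are at most $N$ such arcs, so
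$$S\subset f^{-N}S^0,\qquad U\subset f^NU^0.$$
For $n\ge N$ the graph $W_n$ is connected and contains $X$, so its faces are discs.

For a point $z$ on a non-free stable separatrix, let $i(z)$ be the least integer $i$ with $z\in f^{-i}S^0$. On a non-free unstable separatrix, let $j(z)$ be the least $j$ with $z\in f^jU^0$. These \emph{levels} are non-decreasing along separatrices, and $i(fz)=i(z)-1$, $j(fz)=j(z)+1$. On $H\setminus P$ the sum $d=i+j$ is invariant. Since $X$ has at most $N$ crossings, we have $d>-N$.

\subsection{Codes of long trellises}

The graph $W_n$ may have exponentially many crossings, so we store it in compressed form.

A \emph{pattern} is an ordered finite collection of bounded stable and unstable arcs, disjoint within each colour, each with a chosen direction and a chosen side. A crossing has a \emph{stable position}, namely its number along its stable arc, and likewise an \emph{unstable position}. It has two \emph{ports}, one on each side of the stable arc. An unstable segment between consecutive crossings pairs two ports. Its \emph{sign} is $+1$ if transport along it preserves the chosen stable directions, and $-1$ otherwise.

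A \emph{lap} is a maximal interval of ports on one side of a stable arc which is paired with another such interval by a map $x\mapsto c+\epsilon x$, through segments of sign $\epsilon$. A lap may be paired with itself. The \emph{code} of the pattern lists, in binary:
\begin{itemize}
\item the number of crossings on each stable arc;
\item the laps with their pairings;
\item for each unstable arc, the port by which it reaches its first crossing, and the stable direction which points there to its chosen side.
\end{itemize}
The code determines the pattern together with its regular neighbourhood in $M$.

\begin{known}[Agol, Hass and Thurston \cite{AHT}]
Given $k$ bijections $x\mapsto c\pm x$ between subintervals of $\{1,\dots,L\}$, the number of classes of the equivalence relation they generate can be computed in time polynomial in $k$ and $\log L$. Given also a non-negative integer weight, constant on each of $l$ intervals and of total at most $T$, the weights of the classes can be computed in time polynomial in $k$, $l$, $\log L$ and $\log T$.
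\end{known}

\begin{lemm}\label{l.calc}
From a code one can compute in polynomial time:
\begin{enumerate}
\item[(a)] for a crossing given by its stable position, its unstable arc, the direction and chosen side of that arc there, and the number of earlier crossings on that arc whose stable positions lie in a given interval;
\item[(b)] the transposed code, in which the two colours exchange roles;
\item[(c)] the code of a pattern formed by given subarcs.
\end{enumerate}
In particular, one can convert between stable and unstable positions, and find the first point at which an arc meets given subarcs of the other colour.
\end{lemm}

\begin{demo}
(a) The classes generated by the laps are the unstable arcs. Cut the pairing at the given crossing and apply the theorem. As weights use indicators of points and of intervals. To follow the chosen side, use also the number of ports of a crossing which lie in laps of sign $-1$.

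(b) Call an unstable segment \emph{extreme} if one of its ports is first or last in its lap. Any other segment is flanked on both sides by segments of the same lap. Hence, on each side, its two endpoints belong to one lap of the transposed code. So the transposed laps can begin only at the first crossing of an unstable arc or at an endpoint of an extreme segment. Apply (a) to these crossings and to their stable neighbours.

(c) When the unstable arcs are shortened, (a) gives the new position of any surviving crossing. Cut the laps at the new endpoints. In each remaining piece, paired ports survive or disappear together, so the pairing keeps its form after renumbering. Finally merge adjacent pieces into laps. Stable arcs are shortened by means of (b).
\end{demo}

\begin{lemm}\label{l.long}
The code of $W_n$ can be computed in time polynomial in $N$ and $n$. The same holds for the levels of a given crossing of $W_n$ outside $P$, and for its images under $f^{\pm1}$ when they are crossings of $W_n$.
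\end{lemm}

\begin{demo}
We first show that $Y_n=S\cup f^nU$ has $O(Nn)$ laps. The trellis $f^{-1}Y_{n+1}=f^{-1}S\cup f^nU$ contains $X$. By Lemma~\ref{l.chord}(b), each of its two-sided faces is a face of $Y_n$ or of $f^{-1}Y_1$. So $Y_n$ has $O(Nn)$ two-sided faces. Let $|F|$ denote the number of edges around a face $F$. Euler's formula reads
$$\sum_F(4-|F|)+\sum_v(4-\deg v)=4\chi(M).$$
Only $O(N)$ angles of faces occur at ends, sinks and sources. Around a face with no such angle the colours alternate. It follows that the faces other than alternating quadrilaterals have total length $O(Nn)$. A lap can stop only at such a face or at the last crossing of an arc. This proves the claim.

Next we compute the code of $Y_{n+1}$ from that of $Y_n$, keeping track of the positions of the vertices of $X$. Cut the laps at the ports of these vertices and at the ports paired with them. Each piece then describes an edge of $X$ or a bundle of parallel chords of one type. The diagram gives explicitly the subdivision $f^{-1}Y_1$ of $X$, which has at most $N$ stable chords. The rules in the proof of Lemma~\ref{l.chord}(a) tell us which bundles cross each stable chord, and in what order. Adding up widths, we obtain the code of $f^{-1}S\cup f^nU$, with the vertices of $f^{-1}Y_1$ located in it. Renaming the arcs by $f$ and merging laps gives the code of $Y_{n+1}$. Each step multiplies the number of crossings by $O(N)$, so all numbers have polynomial length.

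By Lemma~\ref{l.calc}(c) we obtain the code of $S^0\cup f^{2n}U^0=f^nW_n$, and hence that of $W_n$. The map $f$ sends $f^{-n}S^0\cup f^{n-1}U^0$ onto $f^{1-n}S^0\cup f^nU^0$, preserving positions. These two subpatterns are located in $W_n$ by their numbers of crossings on each separatrix, which we read from $Y_{2n-1}$. This computes $f^{\pm1}$ on crossings. The levels are found by iterating until the orbit leaves the crossings of $W_n$, which takes at most $2n+N$ steps.
\end{demo}

\subsection{Primary points}

Let $a$ be a stable and $b$ an unstable separatrix. A point $z\in a\cap b$ is \emph{primary} if no other point of $a\cap b$ precedes it on both $a$ and $b$. If $a$ and $b$ meet, they have a primary point. For any $z\in a\cap b$, let $[z]\in H_1(M,P)$ be the class of the union of the initial segments of $a$ and $b$ ending at $z$. Put $D_1=N^3+N$ and $D=2D_1+1$.

\begin{lemm}\label{l.prim}
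\begin{enumerate}
\item[(a)] If $d(z)>D$, then $z$ is not primary, and $[z]$ is a sum of classes $[z']$ with $z'\in a\cap b$ and $d(z')<d(z)$.
\item[(b)] There are at most $2(N+1)D_1^2$ orbits of primary points.
\end{enumerate}
\end{lemm}

\begin{demo}
Call a chord \emph{leading} if it is the first chord of its type on its separatrix. We claim that leading unstable chords lie in $f^{D_1}U^0$.

For an unstable chord $J$, the set $S$ cuts $fJ$ into chords. They are the images of the arcs into which $f^{-1}S$ cuts $J$, so their types depend only on the type of $J$. We obtain a directed graph on the at most $N^3$ pairs (separatrix, type). A chord in $f^jU\setminus f^{j-1}U$ with $j\ge2$ lies in the image of a chord in $f^{j-1}U$. So the pairs which occur are those reachable from the pairs occurring in $fU$. Taking a shortest path, we see that each of them occurs in $f^{N^3}U\subset f^{D_1}U^0$. This proves the claim. Likewise, leading stable chords lie in $f^{-D_1}S^0$.

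(a) Replacing $z$ by an iterate, assume that $i(z),j(z)>D_1$. Then $z$ is the crossing of chords $I\subset a$ and $J\subset b$. The level $i$ is constant on $I$, and $j$ is constant on $J$. Let $I_0\subset a$ and $J_0\subset b$ be the leading chords of the same types. By Lemma~\ref{l.chord}(a), the points
$$z_1=I_0\cap J,\qquad z_2=I\cap J_0,\qquad z_3=I_0\cap J_0$$
exist. They have smaller $d$, and $z_3$ precedes $z$ on both separatrices. The sum $[z]+[z_1]+[z_2]+[z_3]$ is represented by a closed curve in one face of $X$, so it vanishes.

(b) Let $U^*$ be the union of the closed leading unstable chords and the closed edges of $U$ on non-free separatrices. It consists of at most $D_1$ such pieces. Define $S^*$ likewise. If neither of the two chords through a point is leading, then the point $z_3$ above precedes it on both separatrices. So every primary point lies in $S^*\cup U^*$.

The orbit of a primary point lies in $U^*$ for all very negative times and outside $U^*$ for all large times. It therefore meets $S^*\cap fU^*$. The image of a piece of $U^*$ consists of at most $N+1$ chords or edges. Each of these meets a piece of $S^*$ at most twice.
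\end{demo}

\subsection{Canonical trellises}

Divide the non-free separatrices into \emph{classes} by the equivalence relation generated by intersection and by $a\sim fa$. A \emph{root} is a quadrant at a primary point $z\in a\cap b$. It selects a side of $a$ and a side of $b$.

A root $r$ determines an initial segment and a side of every separatrix of its class, and an order on these separatrices. They are defined by generations.
\begin{itemize}
\item Generation $0$ is $a,fa,\dots,f^{k-1}a$, where $k$ is the period of $a$. The segments end at $z,fz,\dots,f^{k-1}z$. The sides are the images of the selected side of $a$.
\item Generation $g+1$ consists of the remaining separatrices which meet a separatrix of generation $g$. By iteration, each of them meets one of the segments of generation $g$, and we cut it at the first such point. We order these separatrices by the order of their endpoints on the segments of generation $g$. On each we choose the side facing the base point of the segment which it hits.
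\end{itemize}
Let $S(r)$ and $U(r)$ be the unions of the closed stable and unstable segments. Let $e(r)=(e_1(r),e_2(r),\dots)$ be the ordered list of the chosen sides. The image of a hit on a forward invariant set is again a hit, and similarly backwards. So by induction $fS(r)\subset S(r)$ and $U(r)\subset fU(r)$. Put
$$G_m(r)=f^{-m}S(r)\cup f^mU(r),\qquad m\ge0.$$

A \emph{bigon} of the class is a closed disc, disjoint from $P\cup\Omega^0\cup\Omega^2$, which is bounded by one stable and one unstable arc of separatrices of the class. Call $G_m(r)$ \emph{admissible} if its ends outside $P$ satisfy (T1) and it meets every bigon of the class. Let $w_m(r)$ be the word consisting of:
\begin{itemize}
\item the code of $f^{-m}S(r)\cup f^{m+1}U(r)$, with the base points omitted, the arcs directed away from $P$, and the order and sides given by $e(r)$;
\item the number of its crossings on each segment of $f^{1-m}S(r)$ and of $f^mU(r)$;
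\item one bit which says whether $G_m(r)$ is admissible.
\end{itemize}
None of these objects depends on $X$. Moreover, $e(fr)=fe(r)$ and $w_m(fr)=w_m(r)$.

Choose one root in each class. Let $G_m$ be the union of the corresponding sets $G_m(r)$ and the closed free separatrices. It is a rooted trellis, and
\begin{equation}\label{e.tight}
\text{if all $G_m(r)$ are admissible and $G_m$ satisfies (T2), then $G_m$ is tight.}
\end{equation}
Indeed, two arcs which violate (T3) can be moved into $W^s(P)$ and $W^u(P)$ by Lemma~\ref{l.bound}(a). They then cut off a bigon inside a face.

\begin{lemm}\label{l.canon}
There is a number $m_0$, bounded by a polynomial in $N$, with the following properties.
\begin{enumerate}
\item[(a)] For every choice of roots, all $G_{m_0}(r)$ are admissible and $G_{m_0}$ satisfies {\rm(T2)}.
\item[(b)] In polynomial time one can list the orbits of roots and compute, for a representative $r$ of each, the list $e(r)$ and the words $w_m(r)$ for $m\le m_0$.
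\end{enumerate}
\end{lemm}

\begin{demo}
{\bf Step 1: levels.} In each orbit take the root $r$ whose point has $i=0$. We claim that the endpoints of its segments satisfy $|i|,|j|\le E$, where $E=(N+1)(N^2+D)$.

All these endpoints are primary, so $|d|\le D$. In generation $0$ the levels are at most $N+D$ in absolute value. Suppose they are bounded by $\ell$ in some generation, say a stable one, and let $y\in a'\cap b'$ be an endpoint in the next generation. Then $i(y)\le\ell$. Let $k\le N^2$ be a common period of $a'$ and $b'$. If $i(y)<-\ell-k$, then $f^{-k}y$ lies in the segment of $a'$ and precedes $y$ on $b'$, contrary to the choice of $y$. Hence $|i(y)|\le\ell+N^2$ and $|j(y)|\le\ell+N^2+D$. There are at most $N$ generations, which proves the claim. Consequently, on the separatrices of the class,
\begin{equation}\label{e.sand}
W_{m-E-1}\subset G_m(r)\subset W_{m+E}.
\end{equation}

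\noindent{\bf Step 2: proof of (a).} Put $m_0=E+D+1$. The ends of $f^{-m_0}S(r)$ have $j\le E-m_0$, while those of $f^{m_0}U(r)$ have $j\ge m_0-E$. Together with the symmetric statement, this gives (T1).

Every bigon meets $X$, by (T3). A separatrix which meets a bigon belongs to the class of the bigon, because it starts outside the bigon. On this class, $G_{m_0}(r)$ contains $W_D\supset X$. So $G_{m_0}(r)$ is admissible.

Let $\mathcal H\subset H_1(M,P)$ be the span of all $[z]$, where $z$ is an intersection point of separatrices of the class. It is invariant under $f_*$. By Lemma~\ref{l.prim}(a) it is spanned by the orbits with $d\le D$. The graph $W_D$ contains as crossings $N+1$ consecutive points of each such orbit, and $\dim H_1(M,P)\le N$. By the Cayley-Hamilton theorem, the classes of the crossings of $G_{m_0}(r)$ span $\mathcal H$.

Both conclusions persist when $r$ is replaced by any iterate $f^tr$. By \eqref{e.hom} applied to $W_N$, the group $H_1(M,P)$ is generated by the spaces $\mathcal H$ and by pairs of free separatrices with a common sink or source. So $G_{m_0}$ satisfies (T2), again by \eqref{e.hom}.

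\medskip\noindent{\bf Step 3: proof of (b).} We work in $W_n$ with $n=m_0+E+2N+1$, using Lemmas~\ref{l.calc} and \ref{l.long}. For each pair $a,b$, find the first crossing along $b$ with $a$, shorten $a$ to the part before this crossing, and repeat. This lists the primary points in $W_n$. There are polynomially many, by Lemma~\ref{l.prim}(b). They include all primary points with $0\le i\le N$ or $0\le j\le N$.

By Step~1, the segments of $r$ and the required iterates are found inside $W_n$. This gives $e(r)$, the code in $w_m(r)$, the numbers of crossings, and the test of (T1). It remains to decide whether some bigon of the class misses $G_m(r)$.

Let $\Theta$ be such a bigon. For very large $n'$, the disc $\Theta$ is a union of cells of $W_{n'}$ and contains no end of $W_{n'}$, since the ends converge to $P$. Euler's formula gives $\sum_{F\subset\Theta}(4-|F|)\ge2$. So $\Theta$ contains a two-sided face $F$ of $W_{n'}$, which belongs to the same class.

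Put $t=E+N+1$. On this class $f^tS\subset S(r)$, so the stable edge of $F$ is not in $f^tS$. By Lemma~\ref{l.chord}(b) for the tight trellis $f^tX$, its unstable edge lies in $f^tU\subset f^nU^0$. Symmetrically, its stable edge lies in $f^{-n}S^0$. Thus $F$ is a two-sided face of $W_n$.

It therefore suffices to test the two-sided faces of $W_n$ in the class. Each appears in the code as the middle of a lap paired with itself. We list them and compare their positions with those of the ends of $G_m(r)$.
\end{demo}

\subsection{Canonical numbering}

There may be exponentially many ways to choose one root in every class, and different choices may be related by symmetries. We make a canonical choice with the help of the following result.

\begin{known}[Babai and Luks \cite{BaLu}]
There is a polynomial time algorithm which takes generators of a solvable permutation group $\mathcal G$ on $\{1,\dots,n\}$ and a string $x$ of length $n$. It returns a string $x^*\in\mathcal Gx$ which depends only on $\mathcal G$ and the orbit $\mathcal Gx$, together with the coset $\{g\in\mathcal G: gx=x^*\}$.
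\end{known}

A \emph{cyclic structure} is a finite set $\Xi$, with a colouring of $\Xi^3$ by words, and with a list of cyclically ordered subsets of $\Xi$ attached to each element. We require that every element can be reached from every other by passing repeatedly to a member of an attached subset. A numbering of $\Xi$ turns the colouring into a \emph{table}.

\begin{lemm}\label{l.number}
In polynomial time one can number a cyclic structure in such a way that isomorphic structures receive equal tables.
\end{lemm}

\begin{demo}
We follow the layer by layer method of \cite{Lu,BaLu}. A \emph{family} on a finite set is a set of numberings of the form $\mathcal G\lambda$ with $\mathcal G$ solvable. Given a colouring of elements, pairs or triples, the theorem selects the subfamily of numberings which give the canonical table. This selection commutes with isomorphisms.

Fix $\xi_0\in\Xi$ and start with the unique family on $\{\xi_0\}$. Suppose we have a family on $\Xi_0\subset\Xi$. First select a subfamily so that the sizes of the subsets attached to the $k$-th element do not depend on the numbering.

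Let $\Xi_0^*$ consist of $\Xi_0$ and of disjoint copies of all subsets attached to elements of $\Xi_0$. Number it by taking a numbering from the family and then listing these copies in turn, each in its cyclic order from an arbitrary starting point. These numberings form a family, because their group is an extension of a solvable group by a product of cyclic groups.

Now select a subfamily using the relation ``being copies of the same element of $\Xi$''. Each remaining numbering induces a numbering of the image $\Xi_1$ of $\Xi_0^*$ in $\Xi$, by order of first appearance. These form a family on $\Xi_1$, whose group is a quotient of the previous one.

After at most $|\Xi|$ rounds we have a family on $\Xi$. Select a subfamily using the given colouring. Finally, take the least of the tables obtained from the different $\xi_0$.
\end{demo}

\subsection{Definition of the word and end of the proof}\label{ss.word}

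Let $Q$ be the set of sides of separatrices. We record the colour of each side, whether it is free, the action of $f$, and three involutions:
\begin{itemize}
\item passing to the other side of the same separatrix;
\item passing across a quadrant at a point of $P$;
\item for a free separatrix, passing across a sector at its sink or source.
\end{itemize}
Let $R$ be the set of orbits of roots. For $m\ge0$ we define a cyclic structure on $\Xi=Q\sqcup R$.

The colouring records the above data on $Q$ and the word $w_m(\rho)$ of each $\rho\in R$. For each triple $(\rho,q,q')$ it also records the set of pairs $(k,l)$ such that $e_k(r)=q$ and $e_l(r)=q'$ for some $r\in\rho$.

To a side $q$ we attach its images under the involutions, as singletons. If $q$ is not free, we also attach the set of orbits of the roots lying along $q$. These roots are linearly ordered along $q$, and the stabiliser of $q$ shifts them, so their orbits are cyclically ordered. To $\rho\in R$ we attach the orbit of its stable side and the orbit of its unstable side, each cyclically ordered by $f$.

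The reachability condition holds because $W_N$ is connected and intersecting separatrices have a primary point. By Lemma~\ref{l.canon}, the structure is computable in polynomial time for $m\le m_0$. The cyclic orders are read from the primary points with levels between $0$ and $N$.

Number $\Xi$ by Lemma~\ref{l.number}. In each class take the orbit $\rho$ with the least number, and in it a root $r$ whose list $e(r)$ is lexicographically least. Let $\kappa_m$ be the word formed by the numbered data on $Q$ and by the pairs $(e(r),w_m(r))$ of the chosen roots, in the order of their numbers.

The word $\kappa_m$ depends only on the table. Indeed, fix $r_0\in\rho$. A list $(q_k)$ equals $e(f^tr_0)$ exactly when $t$ satisfies one congruence for each $k$. A system of congruences is solvable if and only if every two of them are compatible. So the table determines the set of all lists $e(r)$ with $r\in\rho$. The least list is found in polynomial time, by choosing its entries one after another.

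The word $\kappa_m$ describes the graph $G_m$ of the chosen roots, together with its regular neighbourhood. This graph satisfies (T2) if and only if
\begin{equation}\label{e.euler}
\chi(G_m)+\#\{\text{boundary circles of the regular neighbourhood}\}=\chi(M).
\end{equation}
The boundary circles are the classes of angles of $G_m$ under pairings along its edges. These pairings are given by shifts along the stable arcs, by the laps, and by the data on $Q$. So \eqref{e.euler} can be tested in polynomial time by \cite{AHT}.

\begin{defi}[Kneading word]
Let $m$ be the least integer $m\ge0$ for which all admissibility bits in $\kappa_m$ are positive and \eqref{e.euler} holds. The \emph{kneading word} of $f$ is $\kappa(f)=\kappa_m$.
\end{defi}

\noindent{\bf Proof of Theorem~\ref{t.word}:}
By Lemma~\ref{l.canon}(a), the integer $m$ exists and is at most $m_0$. Computing $\kappa_0,\dots,\kappa_{m_0}$ and testing each of them takes polynomial time. This proves 2).

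The cyclic structures were defined in terms of separatrices, their sides and their intersections, without reference to $X$. A conjugacy between $f$ and $f'$ therefore induces isomorphisms of these structures for all $m$. So all the words $\kappa_m$ agree, and $\kappa(f)=\kappa(f')$.

Conversely, the trellis $G_m$ which defines $\kappa(f)$ is tight, by \eqref{e.tight}. The word $\kappa(f)$ determines its diagram. Indeed, the data on $Q$ give the flags at $P$, at the sinks and at the sources. The words $w_m(r)$ give all other flags and the two marked subgraphs. The isomorphism $G_m\to fG_m$ is determined by the action of $f$ on $Q$, because it preserves the order along separatrices. Hence $\kappa(f)=\kappa(f')$ implies that $f$ and $f'$ have isomorphic diagrams. By Theorem~\ref{t.cla} they are topologically conjugate. \hfill$\diamond$

\end{document}
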